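\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\BZ{\mathbb Z}
\def\BC{\mathbb C}
\def\BP{\mathbb P}
\def\calT{\mathcal T}
\def\calM{\mathcal M}
\def\calW{\mathcal W}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\geom{\mathrm{geom}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Difference equations and perturbative invariants]{Difference equations
and the perturbative invariants of cusped hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garoufalidis, Storzer and Wheeler that
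the Dimofte--Garoufalidis power series of a cusped hyperbolic 3-manifold is a
topological invariant. The series is the value at the origin of a function that
the quantized gluing equations determine up to a scalar. Under a change of quad
or of triangulation this scalar does not depend on the shapes, and we read it off
at a point where the integrand is a pure Gaussian. No integral identity for the
quantum dilogarithm is needed.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec.intro}

The subject of this paper is a formal power series that Dimofte and
Garoufalidis~\cite{DG} attach to an ideal triangulation of a cusped hyperbolic
3-manifold. Conjecturally, it is the asymptotic expansion of the Kashaev
invariant~\cite{GZ}, of the Andersen--Kashaev state integral~\cite{AK}, and of
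the partition function of complex Chern--Simons theory~\cite{DGLZ}. Its
topological invariance was established by Garoufalidis, Storzer and
Wheeler~\cite{GSW}. Our aim is a simpler proof of their theorem.

We begin with the definition, in the normalization of~\cite{GSW}. A triangulation
with $N$ tetrahedra and a peripheral curve on each cusp give, after some choices,
a Neumann--Zagier datum $\Xi=(A,B,\nu,z,f,f'')$. Here $A$ and $B$ are the
$N\times N$ integer matrices of the gluing equations, $z$ is a solution of these
equations, and $(f,f'')$ is an integer solution of $Af+Bf''=\nu$; see
Section~\ref{sub.NZ}. We call $\Xi$ \emph{geometric} if $z$ describes the complete
hyperbolic structure. Each tetrahedron contributes the series
\be
\label{psi}
\psi_\hbar(x,z)=\exp\bigg(-\sum_{\substack{k,m\geq0\\ k+m/2>1}}
\frac{B_k\,x^m\,\hbar^{k+m/2-1}}{k!\,m!}\Li_{2-k-m}(z)\bigg),
\ee
where $B_k$ are the Bernoulli numbers, with $B_1=-\frac12$. For a symmetric
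matrix $H$, the formal Gaussian integral with propagator $H$ of
$P\in\BC[x_1,\dots,x_N][[\hbar^{1/2}]]$ is
\[
\langle P\rangle_H=\exp\big(\tfrac12\partial^tH\partial\big)P\,\big|_{x=0},
\qquad \partial=(\partial/\partial x_1,\dots,\partial/\partial x_N)^t .
\]
If $B$ and $\Lambda=\diag(1/(1-z_j))-B^{-1}A$ are invertible, one sets
\be
\label{Phi}
\Phi^\Xi(\hbar)=\bigg\langle
\exp\Big(\frac{\hbar^{1/2}}2x^t(\mathbf 1-B^{-1}\nu)+\frac\hbar8f^tB^{-1}Af\Big)
\prod_{j=1}^N\psi_\hbar(x_j,z_j)\bigg\rangle_{\Lambda^{-1}},
\ee
where $\mathbf 1=(1,\dots,1)^t$. We write $\doteq$ for equality up to a factor
$e^{m\hbar/24}$ with $m\in\BZ$.

\begin{theorem}
\label{thm.1}
Let $M$ be an oriented complete hyperbolic 3-manifold of finite volume with
$r\geq1$ cusps, and fix a slope $\gamma_i$ on each cusp. Geometric
Neumann--Zagier data with $\det B\neq0$ exist, they all have $\det\Lambda\neq0$,
and any two of them satisfy $\Phi^\Xi(\hbar)\doteq\Phi^{\wt\Xi}(\hbar)$.
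\end{theorem}

By Mostow--Prasad rigidity, $\Phi^\Xi(\hbar)$ is therefore a topological
invariant. This is~\cite[Thm.1.1]{GSW} with its conventions spelled out: there
too the peripheral curves are fixed and the series are compared up to $\doteq$,
see~\cite[Sec.4--6]{GSW}. The triangulations compared there refine the
Epstein--Penner decomposition. Thanks to a later connectivity theorem of
Kalelkar, Schleimer and Segerman~\cite{KSS2}, we can allow every triangulation
that carries the complete structure.

The proof in~\cite{GSW} establishes a Fourier identity and a pentagon identity
for $\psi_\hbar$, substitutes them in~\eqref{Phi}, and follows the Gaussian
through a sequence of changes of variables and partial integrations. Since $B$
has to stay invertible, many quads are changed at once, and the 2--3 move splits
into three cases.

We never transform one integral into another. Instead we insert an exponential
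operator in~\eqref{Phi}. This gives a function $F$ on a symplectic vector space,
with $F(0)\doteq\Phi^\Xi$, which is defined even when $B$ is singular and $z$ does
not solve the gluing equations. It has three properties
(Proposition~\ref{prop.F}).
\begin{itemize}
\item Up to a scalar, $F$ is the only solution of the quantized gluing equations.
\item The $z$-derivative of each coefficient of $\log F$ is a directional
derivative of the next one.
\item When all shapes are $0$ or $\infty$, the value $F(0)$ is explicit.
\end{itemize}
A move preserves the quantized gluing equations, so it multiplies $F$ by a
scalar. The second property shows that the scalar does not depend on $z$, and the
third computes it. One argument covers all the moves.

Several of the ingredients are known. The quantized gluing equations, their
cyclic symmetry and their compatibility with the 2--3 move are due to
Dimofte~\cite{Dimofte}, and the 2--3 case of Lemma~\ref{lem.local} is a version of
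computations in~\cite{Dimofte,GY,PP}. Perturbative series with operator insertions
were introduced by Agarwal, Gang, Lee and Romo~\cite{AGLR}. The idea of
identifying a formal Gaussian integral by $q$-difference equations in the shapes
and a degenerate initial value is used in~\cite[Sec.3]{GSW} for the two identities
above, and in~\cite{GSWZ} for Nahm sums. Our uniqueness statement is an elementary
instance of the principle that quantizations of transverse Lagrangians pair in
rank one; compare~\cite{KS}. What we add is that the three properties, applied to
the whole integral, already imply Theorem~\ref{thm.1}.

Everything we need about the series is proved below. The results that we quote
concern only triangulations and hyperbolic structures, and are stated in
Section~\ref{sec.prelim}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
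\label{sec.prelim}

\subsection{Neumann--Zagier data}
\label{sub.NZ}

In this section we rephrase a Neumann--Zagier datum in terms of two Lagrangian
subspaces. Let $\calT$ be an ideal triangulation of $M$ with $N$ tetrahedra. The
orientation orders the three pairs of opposite edges of a tetrahedron cyclically,
and a choice of \emph{quad} decides which pair comes first. The pairs then carry
the shapes $z_j$, $z_j'=1/(1-z_j)$ and $z_j''=1-1/z_j$. Likewise, we write the
coordinates of $v\in\BC^{3N}$ as $(v_j,v_j',v_j'')$. In matrix formulas, $v$ and
$v''$ stand for the columns $(v_j)$ and $(v_j'')$. Put
\[
V=\{v\in\BC^{3N} : v_j+v_j'+v_j''=0\text{ for all }j\},\qquad
\omega(u,v)=\sum_j(u_j''v_j-u_jv_j'')\quad(u,v\in\BC^{3N}).
\]
The vectors $\xi_j=(0,1,-1)$, $\xi_j'=(-1,0,1)$ and $\xi_j''=(1,-1,0)$, supported
on the $j$th tetrahedron, satisfy
\be
\label{dual}
\omega(v,\xi_j)=v_j,\qquad \omega(v,\xi_j')=v_j',\qquad
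\omega(v,\xi_j'')=v_j''\qquad(v\in V).
\ee
In particular, $\omega$ is a symplectic form on $V$.

Represent each $\gamma_i$ by a simple closed normal curve in the triangulated cusp
torus. The \emph{signed sum} of a vector along the curve counts the corners cut
off on the left positively, and those on the right negatively. A \emph{charge} is
a vector $f\in\BZ^{3N}$ with $f_j+f_j'+f_j''=1$ for all $j$. It is a
\emph{flattening} if it has sum $2$ around every edge and signed sum $0$ along
every $\gamma_i$. Let $L_\calT\subset V$ be the subspace on which all these sums
vanish. We use three standard facts~\cite{NZ,Neumann}, see also~\cite{DG}:
\begin{itemize}
\item $L_\calT$ is Lagrangian;
\item flattenings $f$ exist;
\item the affine space $f+L_\calT$ does not depend on the curves that represent
the slopes.
\end{itemize}
Selecting $N$ independent equations and eliminating the primed coordinates, we
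obtain
\be
\label{LAB}
L_\calT=\{v\in V: Av+Bv''=0\},\qquad AB^t=BA^t,
\ee
and the flattening equations become $Af+Bf''=\nu$. This defines $A$, $B$ and
$\nu$. There is always a choice of quads with $\det B\ne0$~\cite[Lem.A.3]{DG}.

The second Lagrangian comes from the shapes. Since
$d\log z''=-z'\,d\log z$, the logarithmic velocities of paths of shapes through
$z$ form the space
\[
T_z=\{v\in V: v''=-\Delta v\},\qquad \Delta=\diag(z_j').
\]
This definition makes sense also for $z_j=0$ and $z_j=\infty$, where $z_j'=1$ and
$z_j'=0$ respectively.

We will work with arbitrary triples $(L,z,f)$, where $L\subset V$ is a Lagrangian,
$z\in(\BP^1\setminus\{1\})^N$ and $f$ is a charge. No gluing equation is imposed
on $z$ or $f$. Every $L$ has a presentation of the form~\eqref{LAB}. We call the
triple \emph{transverse} if $L\cap T_z=0$, that is, if $B\Delta-A$ is invertible.
When $\det B\neq0$, this says that $\det\Lambda\neq0$.

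\subsection{Geometric aspects}
\label{sub.geom}

A triangulation is \emph{essential} if every edge lifts to an arc that joins two
distinct parabolic fixed points of the holonomy $\rho^\geom$ of $M$. These are
the triangulations that carry the complete structure, and their \emph{geometric
shapes} are the cross-ratios of the fixed points. Besides the 2--3 move we use the
\emph{V-move}, which inserts a pillow of two tetrahedra along two faces of a
tetrahedron. Both are made explicit in Section~\ref{sub.moves}.

\begin{theorem}[{\cite[Thm.3.1]{KSS1}, \cite[Sec.1.1]{KSS2}}]
\label{thm.connect}
The manifold $M$ has essential triangulations. Any two are connected, through
essential triangulations, by 2--3 moves, V-moves and their inverses.
\end{theorem}

For the triangulations considered in~\cite{GSW}, namely the regular refinements of
the Epstein--Penner decomposition, one may use instead that they are connected by
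2--3 moves~\cite[Prop.1.7]{DG}, and skip the V-move everywhere below.

We also use infinitesimal rigidity, in the following form: a first-order
deformation of $\rho^\geom$ that preserves $\tr^2\rho^\geom(\gamma_i)$ for
$i=1,\dots,r$ is a conjugation~\cite{Porti,MFP}.

\begin{lemma}
\label{lem.transverse}
If $z$ are the geometric shapes of an essential triangulation $\calT$, then
$L_\calT\cap T_z=0$.
\end{lemma}

\begin{proof}
A vector $\tau\in L_\calT\cap T_z$ gives a solution $z_j(1+\delta\tau_j)$, over
$\BC[\delta]/(\delta^2)$, of the gluing equations of the edges and of the
$\gamma_i$. Developing it, we get a first-order deformation $\rho$ of $\rho^\geom$
and an equivariant deformation of the ideal vertices, such that $\rho(\gamma_i)$
has multiplier $1$ at the vertex that it fixes. Hence $\tr^2\rho(\gamma_i)=4$, and
after a conjugation $\rho=\rho^\geom$. In a coordinate in which $\rho(\gamma_i)$
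is $y\mapsto y/(1+y)$, the vertex lies at $y=a\delta$ for some $a\in\BC$, and the
multiplier there is $1-2a\delta$. So $a=0$. Thus no vertex moves, and $\tau=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Formal Gaussian integration}
\label{sec.fgi}

In this section we attach a function $F$ to a transverse triple $(L,z,f)$ and
prove its three properties. Throughout, $\ve=\hbar^{1/2}$ and $q=e^\hbar$.

\subsection{Basics}
\label{sub.basics}

For $v\in\BC^{3N}$, the operators
\[
D_v=\ve\sum_j(v_j\partial_j-v_j''x_j),\qquad W_v=\exp(D_v)
\]
act on the space $\calM_z=e^{-x^t\Delta x/2}\,\BC[x][[\ve]]$. Since
$[D_u,D_v]=\hbar\,\omega(u,v)$, we have
\be
\label{weyl}
W_uW_v=q^{\omega(u,v)/2}\,W_{u+v}.
\ee
For a subspace $C\subset V$, let $\calW_C$ be the $\BC[[\hbar]]$-algebra with
basis the symbols $W_v$, $v\in C$, and product~\eqref{weyl}. It acts on $\calM_z$.

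Define $I:\calM_z\to\BC[[\ve]]$ by
\[
I\big(e^{-x^t\Delta x/2}P\big)=\langle P\rangle_H,\qquad H=(B\Delta-A)^{-1}B.
\]
The matrix $H$ is symmetric because $(B\Delta-A)B^t$ is. It depends only on
$(L,z)$, and does so continuously. If $B$ is invertible then $H=\Lambda^{-1}$, but
we do not assume this.

\begin{lemma}
\label{lem.I}
(a) We have $I(W_\ell\,\phi)=I(\phi)$ for all $\ell\in L$ and $\phi\in\calM_z$.

\noindent
(b) If $L$ is fixed and $z$ and $\phi\in\calM_z$ depend smoothly on a parameter
$s$, then
\[
\tfrac{d}{ds}I(\phi)=I(\dot\phi)+\tfrac12\tr(H\dot\Delta)\,I(\phi).
\]
\end{lemma}

\begin{proof}
Write $\phi=e^{-x^t\Delta x/2}P$. The definition of the bracket gives Wick's rule
$\langle xP\rangle_H=H\langle\partial P\rangle_H$. Hence
\[
I\big((B\partial+Ax)\phi\big)
=B\langle\partial P\rangle_H-(B\Delta-A)\langle xP\rangle_H=0.
\]
By~\eqref{LAB}, the entries of $\ve(B\partial+Ax)$ are the operators $D_\ell$ for
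$\ell$ in a basis of $L$. This proves (a). For (b), we have
$\dot H=-H\dot\Delta H$, and two applications of Wick's rule give
\[
I(\dot\phi)=\big\langle\dot P-\tfrac12(x^t\dot\Delta x)P\big\rangle_H
=\big\langle\dot P+\tfrac12(\partial^t\dot H\partial)P\big\rangle_H
-\tfrac12\tr(H\dot\Delta)\langle P\rangle_H .
\]
The first term on the right is $\frac d{ds}\langle P\rangle_H$.
\end{proof}

\subsection{\texorpdfstring{Functional equations for $\psi_\hbar$}{Functional
equations for psi}}
\label{sub.psi}

The equations are simplest for the series
\[
g(x,z)=e^{-z'x^2/2+\ve x/2}\,\psi_\hbar(x,z).
\]

\begin{lemma}
\label{lem.g}
The coefficients of $\psi_\hbar$ are polynomials in $x$ and $z'$, and
\begin{gather}
\label{gdiff}
z''g(x+\ve,z)+z^{-1}e^{-\ve x}g(x,z)=g(x,z),\\
\label{gder}
\hbar\,z\partial_zg=\big(\ve\partial_x+\ve z'x-\tfrac12\hbar z'\big)g,\\
\label{gval}
g(x+\tfrac\ve2,0)=q^{1/8}e^{-x^2/2},\qquad g(x,\infty)=q^{1/12}.
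\end{gather}
\end{lemma}

\begin{proof}
Let $\theta=z\partial_z$, so that $\theta\Li_n=\Li_{n-1}$. We have
$\Li_0(z)=z'-1$ and $\theta z'=z'(z'-1)$. So for $n<0$, $\Li_n(z)$ is a polynomial
in $z'$ that vanishes at $z'=0$ and $z'=1$. This gives the first claim, and also
$\psi_\hbar(x,0)=1$ and $\psi_\hbar(x,\infty)=e^{\hbar/12-\ve x/2}$, which
is~\eqref{gval}.

Coefficient by coefficient, the other two equations are identities of rational
functions, so we may assume $0<|z|<1$. Summing in~\eqref{psi} over all
$k,m\geq0$ replaces the exponent by
\[
S(x)=-\frac1\hbar\,\frac{\hbar\theta}{e^{\hbar\theta}-1}\,e^{\ve x\theta}\Li_2(z).
\]
This formula shows that $S(x+\ve)-S(x)=\log(1-ze^{\ve x})$ and
$(\hbar\theta-\ve\partial_x)S=0$. Removing the four added terms, we find
\[
\log g=S+\frac{\Li_2(z)}\hbar+\Big(\frac x\ve-\frac12\Big)\Li_1(z)
-\frac{x(x-\ve)}2 .
\]
Therefore $g(x+\ve,z)/g(x,z)=(e^{-\ve x}-z)/(1-z)$ and
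$(\hbar\theta-\ve\partial_x)\log g=(\ve x-\frac\hbar2)z'$. These
are~\eqref{gdiff} and~\eqref{gder}.
\end{proof}

Put $G=\prod_jg(x_j,z_j)\in\calM_z$ and $G_f=W_{f/2}G$. When no $z_j$ is $0$ or
$\infty$, define the \emph{quantum shapes}
\[
\hat z_j=z_j\,q^{f_j/2}W_{\xi_j},\qquad
\hat z_j'=z_j'\,q^{f_j'/2}W_{\xi_j'},\qquad
\hat z_j''=z_j''\,q^{f_j''/2}W_{\xi_j''}
\]
in $\calW_V$. Those of different tetrahedra commute, and~\eqref{weyl} gives
$\hat z_j''\hat z_j'\hat z_j=-1$. Consequently the three elements
\be
\label{R}
R_j=\hat z_j''+\hat z_j^{-1}-1,\qquad
-\hat z_jR_j=\hat z_j+(\hat z_j')^{-1}-1,\qquad
\hat z_j'\hat z_jR_j=\hat z_j'+(\hat z_j'')^{-1}-1
\ee
generate the same left ideal. Now $W_{\xi_j}=e^{\ve x_j}$ and
$W_{\xi_j''}=e^{\ve\partial_j}$, and conjugation by $W_{f/2}$ multiplies these
operators by $q^{f_j/2}$ and $q^{f_j''/2}$. So~\eqref{gdiff} says that
\be
\label{RG}
R_jG_f=0.
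\ee

\subsection{The series with insertions}
\label{sub.F}

We define
\be
\label{F}
F(v)=F_{L,z,f}(v)=I(W_vG_f),\qquad v\in V.
\ee
The series $e^{x^t\Delta x/2}W_vG_f$ equals $1$ modulo $\ve$ and is unchanged by
$(x,\ve)\mapsto(-x,-\ve)$. Hence
\[
F=\exp\Big(\sum_{n\geq1}\varphi_n\hbar^n\Big)\in1+\hbar\,\BC[V][[\hbar]],
\]
where each $\varphi_n$ is a polynomial in $v$, the $z_j'$ and the entries of $H$.
In particular, $\varphi_n(v)$ is continuous in $(L,z)$. For another charge $f^*$,
Equation~\eqref{weyl} gives
\be
\label{charge}
F_{L,z,f}\big(\tfrac12(f^*-f)\big)=q^{\omega(f^*,f)/8}\,F_{L,z,f^*}(0).
\ee

Every $P\in\BC[V][[\hbar]]$ defines a $\BC[[\hbar]]$-linear functional
$X\mapsto P[X]$ on $\calW_V$, by $P[W_v]=P(v)$. The \emph{quantized gluing
equations} of $(L,z,f)$ are
\be
\label{qge}
P[W_\ell X]=P[X],\qquad P[XR_j]=0\qquad
(X\in\calW_V,\ \ell\in L,\ 1\leq j\leq N).
\ee

\begin{proposition}
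\label{prop.F}
Let $(L,z,f)$ be transverse. In (a) and (b), assume $z_j\neq0,\infty$ for all $j$.

\noindent
(a) The solutions of~\eqref{qge} in $\BC[V][[\hbar]]$ are the multiples $cF$ with
$c\in\BC[[\hbar]]$.

\noindent
(b) If $z=z(s)$ moves with logarithmic velocity $\tau\in T_z$, then
$\frac d{ds}\varphi_n=\partial_\tau\varphi_{n+1}$ for all $n\geq1$, where
$\partial_\tau$ is the derivative with respect to $v$ in the direction $\tau$.

\noindent
(c) Suppose that $n$ of the tetrahedra have $z_j=0$ and charge $(1,0,0)$, and that
the others have $z_j=\infty$ and $f_j''=0$. Then $F(0)=q^{n/8+(N-n)/12}$.
\end{proposition}

\begin{proof}
(a) Since $F[X]=I(XG_f)$, Lemma~\ref{lem.I}(a) and~\eqref{RG} show that $F$ is a
solution. As $F(0)$ is invertible, it remains to show that a solution $P$ with
$P(0)=0$ vanishes. Suppose not, and let $P_0\in\BC[V]$ be its first nonzero
coefficient. Since $P_0(0)=0$, it has degree $d\geq1$. To lowest order in $\hbar$,
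the equations~\eqref{qge} with $X=W_v$ read
\[
P_0(v+\ell)-P_0(v)=0,\qquad
z_j''\big(P_0(v+\xi_j'')-P_0(v)\big)+z_j^{-1}\big(P_0(v-\xi_j)-P_0(v)\big)=0,
\]
where we used $z_j''+z_j^{-1}=1$. Taking the terms of degree $d-1$, we see that
the top homogeneous part of $P_0$ has zero derivative along $L$ and along the
vectors $z_j''\xi_j''-z_j^{-1}\xi_j$. These vectors span $T_z$, and $L+T_z=V$ by
transversality. So the top part is constant, a contradiction.

(b) Below, $\kappa_1,\kappa_2,\kappa_3$ are independent of $\hbar$ and $x$.
By~\eqref{gder} we have $\hbar\dot G=(D_\tau+\hbar\kappa_1)G$. By~\eqref{weyl} we
have $W_vW_{f/2}W_{a\tau}=q^{a\kappa_2}W_{v+a\tau}W_{f/2}$, and the derivative at
$a=0$ gives $I(W_vW_{f/2}D_\tau G)=(\partial_\tau+\hbar\kappa_2)F$. Together with
Lemma~\ref{lem.I}(b), these give $\hbar\dot F=(\partial_\tau+\hbar\kappa_3)F$.
Divide by $F$ and take the coefficient of $\hbar^{n+1}$.

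(c) By~\eqref{gval}, $G_f=q^{n/8+(N-n)/12}\,e^{-x^t\Delta x/2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Elementary invariance properties}
\label{sec.elementary}

We now identify $F(0)$ with the series~\eqref{Phi}, and dispose of all choices
other than the quads and the triangulation.

\begin{lemma}
\label{lem.elementary}
Let $\Xi$ be a datum of $\calT$ whose triple $(L_\calT,z,f)$ is transverse.

\noindent
(a) If $\det B\neq0$, then $F(0)=q^{f^tf''/8}\,\Phi^\Xi(\hbar)$.

\noindent
(b) Up to $\doteq$, the series $F(0)$ depends only on $\calT$, its quads and $z$.
\end{lemma}

\begin{proof}
(a) Let $\ell\in L_\calT$ be the vector with columns $\ell=-\frac12f$ and
$\ell''=\frac12B^{-1}Af$. Then $W_{\ell+f/2}$ is multiplication by
$\exp(-\frac\ve2x^tB^{-1}\nu)$. By Lemma~\ref{lem.I}(a) and~\eqref{weyl},
\[
F(0)=I(W_\ell W_{f/2}G)
=q^{(f^tB^{-1}Af+f^tf'')/8}\,I\big(e^{-\ve x^tB^{-1}\nu/2}\,G\big),
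\]
and we compare with~\eqref{Phi}.

(b) The definition~\eqref{F} is symmetric in the tetrahedra. The order of the
edges, the selection of equations and the curves representing the slopes affect
neither $L_\calT$ nor the set of flattenings. If $f^*$ is another flattening, then
$\ell=\frac12(f^*-f)$ lies in $L_\calT$. So $F(0)=F(\ell)$, and~\eqref{charge}
applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Invariance under changes of quad and Pachner moves}
\label{sec.moves}

\subsection{The moves}
\label{sub.moves}

Each move retriangulates, or relabels, a ball in $\calT$. We call the result
$\wt\calT$, denote its shapes by $w$, and mark its other data with a tilde. The
\emph{quad move} changes the quad of a single tetrahedron, which gets the
number~$0$. The \emph{2--3 move} replaces two tetrahedra by tetrahedra $0,1,2$
around a new edge. The \emph{V-move} replaces a tetrahedron $abcd$ by three copies
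$0,1,2$ of it, where copy $0$ has the opposite orientation and is glued to copy
$1$ along $abc$, $abd$ and to copy $2$ along $acd$, $bcd$.

At each boundary edge of the ball, the product of the shapes is the same before
and after the move. With suitable quads this gives the following table, in which
the tetrahedra outside the ball keep their shapes. The last two columns will be
used in Step~3 below.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l|c|c}
\text{move}&\text{interior edges}&\text{shapes of }\calT&w_0(s)&\wt f^{\,*}_0\\
\hline
\text{quad}&\text{none}&(z_1,z_1',z_1'')=(w_0',\ w_0'',\ w_0)&s^{-1}&(0,1,0)\\
\hline
\text{2--3}&w_0w_1w_2=1&
(z_1,z_1',z_1'')=(w_0'w_1'',\ w_0''w_2',\ w_1'w_2'')&s^{-2}&(0,1,0)\\
&&(z_2,z_2',z_2'')=(w_0'w_2'',\ w_0''w_1',\ w_2'w_1'')&&\\
\hline
\text{V}&w_0w_1=w_0w_2=1&
(z_1,z_1',z_1'')=(w_1,\ w_0''w_1'w_2',\ w_0'w_1''w_2'')&s^{-1}&(1,0,0)
\end{array}
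\]
Let $Z\subset(\BC\setminus\{0,1\})^{\wt N}$ be defined by the equations of the
interior edges alone. It is Zariski open in a torus, hence smooth and irreducible.
The third column defines a map $w\mapsto z$ on $Z$.

We also read the table additively. The third column then defines a linear map
$\pi:\BC^{3\wt N}\to\BC^{3N}$. Let $C\subset\wt V$ consist of the vectors with sum
$0$ around each interior edge, and call a charge \emph{balanced} if it has sum $2$
around each interior edge. Then $\pi$ sends $C$ to $V$, and balanced charges to
charges. To an interior edge we attach the sum $k$ of the vectors $\wt\xi_j$
around it. So $k=\wt\xi_0+\wt\xi_1+\wt\xi_2$ for the 2--3 move, and
$k=\wt\xi_0+\wt\xi_1$ or $\wt\xi_0+\wt\xi_2$ for the V-move. Let $K\subset C$ be
the span of these vectors.

Fix $w\in Z$ and a balanced charge $\wt f$, and put $f=\pi\wt f$. The next lemma
is the local computation behind the invariance.

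\begin{lemma}
\label{lem.local}
(a) The map $\pi:C\to V$ is onto, has kernel $K$, and preserves $\omega$. Hence
$W_v\mapsto W_{\pi v}$ is a surjective algebra map $\calW_C\to\calW_V$, and $W_k$
is central in $\calW_C$ for $k\in K$.

\noindent
(b) Each $R_j\in\calW_V$ has a preimage $Y\in\calW_C$ such that
$Y\wt G_{\wt f}\in(W_k-1)\calM_w$ for some $k\in K$.
\end{lemma}

\begin{proof}
(a) To a monomial in the third column attach the corresponding sum $\eta$ of
vectors $\wt\xi$. For example, $z_1=w_0'w_1''$ gives $\eta=\wt\xi_0'+\wt\xi_1''$.
Substitution shows that $\pi K=0$, that $\eta\in C$, and that $\pi\eta$ is the
vector $\xi_i$, $\xi_i'$ or $\xi_i''$ of the shape which the monomial represents.
In the example, $\eta=((-1,0,1),(1,-1,0),0)$ and $\pi\eta=((0,1,-1),0)=\xi_1$. The
same holds trivially for the shapes outside the ball. So $\pi$ is onto, and its
kernel is $K$ because $\dim C-\dim K=2N$. By~\eqref{dual}, every $v\in C$
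satisfies $\omega(v,K)=0$ and $\omega(v,\eta)=\omega(\pi v,\pi\eta)$. Since $K$
and the vectors $\eta$ span $C$, the map $\pi$ preserves $\omega$.

(b) By the proof of (a), putting hats on a monomial of the table gives a preimage
of the corresponding quantum shape of $\calT$. Since $W_k$ is central, it suffices
to treat any one of the three elements~\eqref{R}. For the quad move, and for the
tetrahedra outside the ball, the claim is therefore~\eqref{RG}, with $k=0$.

For the other moves, write $X\equiv X'$ if $X\wt G_{\wt f}=X'\wt G_{\wt f}$. This
relation is preserved by left multiplication, and~\eqref{R} and~\eqref{RG} give
\[
\hat w_j''\equiv1-\hat w_j^{-1},\qquad (\hat w_j')^{-1}\equiv1-\hat w_j,\qquad
\hat w_j'+(\hat w_j'')^{-1}\equiv1 .
\]
The product of the $\hat w_j$ around an interior edge is $qW_k$, and
$\hat w_0'(qW_k-1)=(W_k-1)\hat w_0'$ by~\eqref{weyl}. For the 2--3 move, using
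$(\hat w_0'')^{-1}=-\hat w_0'\hat w_0$, we find for the preimage of
$\hat z_1+(\hat z_1')^{-1}-1$ that
\begin{align*}
\hat w_0'\hat w_1''+(\hat w_0''\hat w_2')^{-1}-1
&\equiv\hat w_0'(1-\hat w_1^{-1})+(\hat w_0'')^{-1}(1-\hat w_2)-1\\
&\equiv\hat w_0'(\hat w_0\hat w_1\hat w_2-1)\hat w_1^{-1}
=(W_k-1)\hat w_0'\hat w_1^{-1}.
\end{align*}
Exchanging the indices $1$ and $2$ handles $z_2$. For the V-move, the preimage of
$R_1$ satisfies
\begin{align*}
\hat w_0'\hat w_1''\hat w_2''+\hat w_1^{-1}-1
&\equiv\hat w_1''\hat w_0'\big(\hat w_2''-(\hat w_0')^{-1}\big)\\
&\equiv\hat w_1''\hat w_0'(\hat w_0\hat w_2-1)\hat w_2^{-1}
=(W_k-1)\hat w_1''\hat w_0'\hat w_2^{-1},
\end{align*}
where $k=\wt\xi_0+\wt\xi_2$.
\end{proof}

\subsection{Invariance under a move}
\label{sub.invariance}

Let $L\subset V$ be any Lagrangian. By Lemma~\ref{lem.local}(a), the space
$\wt L=\{v\in C:\pi v\in L\}$ is a Lagrangian of $\wt V$ that contains $K$.

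\begin{theorem}
\label{thm.move}
If the triples $(\wt L,w,\wt f)$ and $(L,z,f)$ are transverse, then their
functions satisfy $\wt F(0)\doteq F(0)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the two functions are proportional.}
For $k\in K$ and $v\in C$ we have $W_{v+k}=W_kW_v$ and $k\in\wt L$, so
$\wt F(v+k)=\wt F(v)$. Hence $\wt F|_C=P\circ\pi$ for some
$P\in\BC[V][[\hbar]]$. Since $\pi\wt L=L$, the series $P$ satisfies the first
equation of~\eqref{qge}. Let $X\in\calW_C$, and take $Y$ and $k$ as in
Lemma~\ref{lem.local}(b). As $X$ commutes with $W_k$, the element
$XY\wt G_{\wt f}$ lies in $(W_k-1)\calM_w$, so $\wt F[XY]=0$ by
Lemma~\ref{lem.I}(a). Thus $P$ satisfies the second equation too.
Proposition~\ref{prop.F}(a) gives
\be
\label{prop}
\wt F(v)=c\,F(\pi v)\quad(v\in C),\qquad
c=\exp\Big(\sum_{n\geq1}c_n\hbar^n\Big).
\ee

\emph{Step 2: the scalar does not depend on $w$.}
Keep $L$ and $\wt f$ fixed, and let $w$ vary in the set $Z_L\subset Z$ where both
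triples are transverse. This set is Zariski open in $Z$, hence connected. A path
in it has logarithmic velocity $\tau\in C$, and the corresponding path $z$ has
logarithmic velocity $\pi\tau$. On $C$ we have
$c_n=\wt\varphi_n-\varphi_n\circ\pi$. So Proposition~\ref{prop.F}(b) gives
\[
\tfrac d{ds}c_n=\partial_\tau c_{n+1}=0,
\]
because $c_{n+1}$ does not depend on $v$.

\emph{Step 3: the value of the scalar.}
Assume first that $L\cap T_0=0$, where $T_0=\{v\in V:v_j'=0\text{ for all }j\}$ is
the space $T_z$ at $z=0$. For small $s\neq0$, define $w(s)\in Z$ by taking
$w_0(s)$ from the table and $w_j(s)=s$ for all other tetrahedra of $\wt\calT$. At
$s=0$ we have $w_0=\infty$, and $w_j=0$ for $j\neq0$. The shapes that tend to $1$
are $w_0''$ and the $w_j'$ with $j\neq0$, and $T_{w(0)}$ is the subspace where the
corresponding coordinates vanish. In the table, each $z_i'$ is a product of such
shapes. Hence $z(s)\to0$ and $\pi(C\cap T_{w(0)})\subset T_0$.

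It follows that $\wt L\cap T_{w(0)}\subset K\cap T_{w(0)}$. The latter space is
zero, since the unprimed coordinates vanish on $K$ and determine a vector of
$T_{w(0)}$. So both triples are transverse at $s=0$, and therefore for all
small~$s$.

Let $\wt f^{\,*}$ be the charge given by the table on tetrahedron $0$ and by
$(1,0,0)$ on all others. It is balanced, and $f^*=\pi\wt f^{\,*}$ equals $(1,0,0)$
on every tetrahedron of $\calT$. Put $v=\frac12(\wt f^{\,*}-\wt f)\in C$
in~\eqref{prop} and let $s\to0$. By Step~2, Equation~\eqref{charge} and
Proposition~\ref{prop.F}(c),
\[
q^{\omega(\wt f^{\,*},\wt f)/8}\,q^{(\wt N-1)/8+1/12}
=c\;q^{\omega(f^*,f)/8}\,q^{N/8}.
\]
Thus $\wt F(0)=q^{m/24}F(0)$ on $Z_L$, with an integer $m$ that does not depend
on $L$.

Finally, the Lagrangians with $L\cap T_0=0$ are dense among all Lagrangians of
$V$. Transversality at a given $w$ is an open condition on $L$, and the
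coefficients of both sides are continuous in $L$. So the same equality holds
without the assumption $L\cap T_0=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}

Take an essential triangulation $\calT$ with any quads, its geometric shapes $z$
and a flattening $f$. The triple $(L_\calT,z,f)$ is transverse by
Lemma~\ref{lem.transverse}. Together with the existence statements of
Section~\ref{sec.prelim}, this proves the first two claims. By
Lemma~\ref{lem.elementary}, it remains to show that $F(0)$ is independent, up to
$\doteq$, of the quads and of $\calT$.

Theorem~\ref{thm.move} lets us change the quads one tetrahedron at a time, since
$B$ is allowed to be singular on the way. By Theorem~\ref{thm.connect}, we are left
with a 2--3 move or a V-move between essential triangulations $\calT$ and
$\wt\calT$, with the quads of the table. Their geometric shapes are cross-ratios
of the same points, so they are related as in the table.

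To compare the Lagrangians and the flattenings, let $a$ be a vector of $C$ or a
balanced charge, and put $\sigma=0$ or $\sigma=1$ respectively. The vectors $a$
and $\pi a$ have the same total at each boundary edge of the ball, hence the same
sum around each edge of $\calT$. They also have the same signed sums along the
$\gamma_i$. Indeed, the link of a vertex of the ball is a polygon, triangulated in
two ways. If a simple normal arc crosses it with $n$ vertices of the polygon on
its left, then by Euler's formula its signed sum is the total at these vertices
minus $(n-1)\sigma$, in either triangulation.

Therefore $L_{\wt\calT}=\{v\in C:\pi v\in L_\calT\}$, and $\pi$ sends a flattening
of $\wt\calT$ to a flattening of $\calT$. Theorem~\ref{thm.move} now completes the
proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\texorpdfstring{The series of the $4_1$ knot}{The series of the 4\_1 knot}}
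\label{sec.41}

We close with an example in which a singular matrix $B$ is an advantage. Applying
the quad move to the first tetrahedron of the datum of the $4_1$ knot
in~\cite[Sec.7]{GSW} gives
\[
A=\begin{pmatrix}-1&2\\-1&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad
\nu=\begin{pmatrix}1\\0\end{pmatrix},\qquad z_1=z_2=\zeta=e^{\pi i/3},
\]
and we may take $f=(0,0)^t$ and $f''=(1,0)^t$. All four entries of $H$ equal
$1/(2\zeta-1)=1/\sqrt{-3}$, so the bracket sets $x_1=x_2$. Hence
\[
\Phi^{\Xi_{4_1}}(\hbar)\doteq F(0)
=\big\langle e^{\ve x/2}\,\psi_\hbar(x,\zeta)^2\big\rangle_{1/\sqrt{-3}}\,.
\]
This is the one-dimensional integral that is derived in~\cite[Sec.7]{GSW} from the
Fourier identity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
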